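\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\defn}[1]{\textbf{#1}}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\Ftwo}{\mathbb F_2}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cC}{\mathcal C}
\newcommand{\cW}{\mathcal W}
\newcommand{\cS}{\mathcal S}
\newcommand{\KO}{\mathcal O}
\newcommand{\ACA}{\mathsf{ACA}_0}
\newcommand{\ATR}{\mathsf{ATR}_0}
\newcommand{\PCA}{\Pi^1_1\text{-}\mathsf{CA}_0}
\newcommand{\FZ}{\mathsf{FZ}}
\newcommand{\MD}{\mathsf{MD}}
\newcommand{\FT}{\mathsf{FT}}
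\newcommand{\WF}{\mathrm{WF}}
\newcommand{\CK}{\omega_1^{\mathrm{CK}}}
\newcommand{\ip}[1]{\langle #1\rangle}

\title{On the Computability of the Furstenberg--Zimmer Tower}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The Furstenberg--Zimmer theorem decomposes every measure-preserving system into a transfinite tower of compact extensions followed by a weakly mixing one. We determine how hard this tower is to compute and which axioms are needed to prove that it exists. We construct a computable ergodic system for which conditional expectation on the top of the tower has the Turing degree of Kleene's $\KO$. We show that, over $\ACA$, the theorem is equivalent to $\Pi^1_1$ comprehension, even for ergodic systems, confirming a conjecture of Avigad and Towsner. We also give a computable system in which level $\alpha$ has the degree of a complete $\Sigma^0_{2\alpha}$ set for every computable $\alpha\ge1$, matching the upper bound. The construction resembles the device by which Ackerman, Freer, and Roy hid the halting problem in a conditional distribution.
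\end{abstract}

\maketitle

\section{Introduction}

Many applications of ergodic theory to combinatorics rest on one decomposition. Furstenberg \cite{F77} and Zimmer \cite{Zim} showed that every measure-preserving system is a weakly mixing extension of a system built from the trivial one by a sequence of compact extensions. The sequence is transfinite, and each term is defined by conditioning on the earlier ones. One would like to know whether the decomposition of an explicitly given system can really be as complicated as this definition allows.

We show that it can. There is a computable ergodic system whose decomposition decides which computable trees are well founded. The proof uses only arithmetical reasoning, and so it also identifies the axioms on which the structure theorem depends.

We first describe the structure theorem, the logical questions about it, and the idea behind our construction. We then discuss related work and summarize the results.

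\subsection{Ergodic Structure Theory}

Every factor $\cY$ of a system has a largest compact extension $\cC(\cY)$. Starting from the trivial factor and iterating $\cC$, one obtains the \emph{Furstenberg--Zimmer tower} $\cZ_0\subseteq\cZ_1\subseteq\cdots$. It stabilizes at a countable ordinal, its \emph{height}. The final term $\cD$ is the \emph{maximal distal factor}, and the system is weakly mixing over $\cD$. A standard ergodic proof of Szemer\'edi's theorem proceeds by transfinite induction along this tower \cite{F81}.

\subsection{Computability and Reverse Mathematics}

Reverse mathematics measures a theorem by the set existence axioms to which it is equivalent over a weak base theory \cite{Sim}. The strongest of its five standard systems is $\PCA$. Few theorems of analysis need it; the classical example is the Cantor--Bendixson theorem.

Avigad and Towsner \cite{Av,AT} analyzed the structure theorem in order to extract finitary information from Furstenberg's argument. The survey \cite{Av} announced that the theorem is equivalent to $\PCA$ over $\ACA$. The implication from the structure theorem to comprehension, called the \emph{reversal}, remained unproved, and Montalb\'an \cite{Mon} lists it as an open problem. We know of no proof since. The same survey bounds $\cZ_\alpha$ by about $2\alpha$ iterations of the Turing jump and suggests that this is sharp. We settle both questions.

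\subsection{Conditional Expectation}

Our construction has a parallel in the proof by Ackerman, Freer, and Roy \cite[\S7]{AFR} that conditioning is not computable. They insert a biased bit into the binary expansion of a random real, at a depth equal to the halting time of a randomly chosen machine. To sample the real to $k$ places, one runs the machine for $k$ steps, so the joint distribution is computable. A conditional probability, however, is affected by the inserted bit to the same extent at every depth. It therefore reveals whether the machine halts.

We use a similar device that can be iterated. The binary expansion corresponds to the digit sequence of an odometer, and the inserted bit to a random linear map on a second sequence of bits. When a computation reveals at stage $n$ that a bit $y_v$ should depend on a bit $y_w$, we record this in digit $n$ and beyond. One step of the odometer changes digit $n$ with probability at most $2^{-n}$, so the system is computable. Conditional expectation on an invariant $\sigma$-algebra is affected by every digit. As a result, $y_v$ enters the tower at the first level that follows all but finitely many of the bits on which it depends.

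\subsection{Other Related Work}

\subsubsection{Heights of Distal Systems}
The closest earlier result is due to Beleznay and Foreman \cite{BF}. They showed that every countable ordinal occurs as a height, and that the distal transformations form a complete coanalytic set. Their theorem is what made the reversal plausible. A reversal requires, in addition, that one system answer infinitely many $\Pi^1_1$ questions and that its analysis be carried out in $\ACA$. Our systems are different from theirs, and we do not use their results.

\subsubsection{Ergodic Averages}
The limit in the ergodic theorem need not be computable \cite{Vy}, but it is computable from the halting problem \cite{AGT}, and the mean ergodic theorem is provable in $\ACA$ \cite{AS}. Such limits account for one of the two jumps per level of the tower. Conditioning accounts for the other.

\subsubsection{Cantor--Bendixson Ranks}
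Our results parallel those on the Cantor--Bendixson derivative, beginning with Kreisel \cite{Kr}. Lempp \cite{Le} located its iterates in the hyperarithmetical hierarchy, and Westrick \cite{We} did the same for the \emph{limsup rank} of trees. Our construction reduces the tower to the limsup rank. Lemma~\ref{lem:trees} is essentially Westrick's.

\subsubsection{Cocycles over Odometers}
Defining a cocycle by a product over the digits of an odometer is classical; it underlies the generalized Morse systems of Keane \cite{Ke}. The transfer of actions of amenable groups to a single transformation by means of cocycles is also well known (see, e.g., \cite{GS}). What we add is a choice of groups for which every level of the tower can be read off.

\subsection{Summary of Results}

Sections~\ref{sec:background} and~\ref{sec:extensions} contain background, in a form suited to $\ACA$. In Section~\ref{sec:construction} we associate a system to each partial order on $\N$ and determine its whole tower (Theorem~\ref{thm:tower}). The remaining lower bounds all come from this construction.

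In Theorem~\ref{thm:O} we obtain a computable ergodic system of height $\CK$ for which conditional expectation on $\cD$ has the degree of Kleene's $\KO$.

Our central result, Theorem~\ref{thm:reversal}, is the reversal. It needs only the existence, for each ergodic system, of a least factor over which the system is weakly mixing. We also show that the existence of the tower along every given well-order implies $\ATR$.

In Theorem~\ref{thm:levels} we give a computable system for which conditional expectation on $\cZ_\alpha$ has the degree of a complete $\Sigma^0_{2\alpha}$ set, for every computable $\alpha\ge1$. An ergodic system does the same for all infinite computable $\alpha$. At finite levels our ergodic example is two jumps below the upper bound, and we do not close that gap.

Section~\ref{sec:positive} proves the matching upper bounds. These are in substance due to Avigad and Towsner, and we include proofs so that both directions refer to the same definitions. The resulting equivalences are collected in Theorem~\ref{thm:equivalence}.

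\section{Computable Ergodic Theory}\label{sec:background}

\subsection{Systems and Factors}

\begin{definition}[Computable system]
A \defn{system} is a triple $(\Omega,\mu,T)$, where $\Omega$ is a Cantor space, $\mu$ is a Borel probability measure, and $T$ is a homeomorphism preserving $\mu$. It is \defn{computable} when $T$ is computable and the measures of clopen sets are uniformly computable reals.
\end{definition}

Every invertible measure-preserving transformation of a standard probability space has such a model. A \defn{step function} is a locally constant rational-valued function, and $s_0,s_1,\dots$ is an effective list of them. We work in the real space $L^2=L^2(\mu)$ and write $Tf$ for $f\circ T$. The system is \defn{ergodic} when every invariant $f\in L^2$ is constant.

\begin{definition}[Factor]
A \defn{factor} is a closed subspace $\cY\subseteq L^2$ with $T\cY=\cY$ that is the closure of an algebra of bounded functions containing the constants. The orthogonal projection $E_\cY$ is the \defn{conditional expectation} on $\cY$. The \defn{trivial factor} $\R$ consists of the constants.
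\end{definition}

Factors are the $L^2$ spaces of invariant sub-$\sigma$-algebras. The usual properties of $E_\cY$ follow directly from the definition. It commutes with $T$. It commutes with multiplication by a bounded element of $\cY$, since that operator is self-adjoint and preserves $\cY$. By polynomial approximation $\cY$ is closed under truncation, so $E_\cY$ is positive and contracts the $L^1$ and $L^\infty$ norms.

An oracle \defn{computes} $E_\cY$ when it computes $E_\cY s_i$ to any requested $L^2$ accuracy, uniformly in $i$. We say that $E_\cY$ \defn{has the degree of} a set $J$ when the oracles computing $E_\cY$ are exactly those computing $J$. The \defn{code} of $\cY$ is
\[
d(\cY)=\{(i,q)\in\N\times\mathbb Q : \operatorname{dist}(s_i,\cY)<q\}.
\]
By polarization, $d(\cY)$ computes $E_\cY$ relative to the system, and being the code of a factor is an arithmetical condition. We have $\cY\subseteq\cY'$ if and only if $d(\cY)\subseteq d(\cY')$. The closure of an increasing union of factors is a factor, whose code is the union of their codes.

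\subsection{The Hyperarithmetical Hierarchy}

We follow the conventions of \cite{AK}. For a computable ordinal $\gamma$, let $J_\gamma$ be $\emptyset^{(\gamma)}$ if $\gamma$ is finite and $\emptyset^{(\gamma+1)}$ otherwise. For $\gamma\ge1$ this is a complete $\Sigma^0_\gamma$ set. A $\Sigma^0_0$ sentence is one whose truth value we can compute. The product $2\alpha$ is given by $2(\lambda+n)=\lambda+2n$, where $\lambda$ is zero or a limit. Kleene's $\KO$ is a complete $\Pi^1_1$ set, and $\CK$ is the least noncomputable ordinal.

\subsection{Subsystems of Second-Order Arithmetic}\label{sec:soa}

The theories $\ACA$, $\ATR$, and $\PCA$ are based on arithmetical comprehension, arithmetical transfinite recursion, and $\Pi^1_1$ comprehension. Each is strictly weaker than the next. In these theories a measure is given by its values on clopen sets, an element of $L^2$ by a rapidly converging sequence of step functions, and a factor by its code. We use the following known facts.

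\begin{itemize}
\item[(F1)] $\ACA$ proves arithmetical transfinite induction along any well-order \cite[V.2.1]{Sim}. It proves that the closed span of a sequence in a Hilbert space has an orthogonal projection, and it proves the mean ergodic theorem \cite{AS}.
\item[(F2)] Over $\ACA$, $\Pi^1_1$ comprehension is equivalent to the statement that, for every sequence of subtrees of $\N^{<\N}$, the set of indices of those with an infinite path exists \cite[VI.1.1]{Sim}.
\item[(F3)] Over $\ACA$, $\ATR$ is equivalent to the statement that, of any two well-orders, one is isomorphic to an initial segment of the other \cite[V.6.8]{Sim}.
\item[(F4)] For every $\Sigma^1_1$ formula, possibly with parameters, $\ACA$ proves that it does not define the class of well-orders \cite[V.1.9]{Sim}.
\end{itemize}

Results labeled $\ACA$ below are proved in that theory.

\section{Compact and Weakly Mixing Extensions}\label{sec:extensions}

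\begin{definition}[Compact and weakly mixing functions]\label{def:cw}
Let $\cY$ be a factor. A function $f\in L^2$ is \defn{compact over $\cY$} when for every $\varepsilon>0$ there are step functions $g_1,\dots,g_r$ such that, for every $k\in\Z$,
\[
\Bigl\|T^kf-\sum_i a_ig_i\Bigr\|_2<\varepsilon
\quad\text{for some } a_i\in\cY \text{ with } |a_i|\le1 .
\]
A function $h\in L^2$ is \defn{weakly mixing over $\cY$} when, for every step function $g$,
\[
\lim_{K\to\infty}\frac1K\sum_{k=0}^{K-1}\bigl\|E_\cY[g\,T^kh]\bigr\|_1=0 .
\]
We write $\cC(\cY)$ and $\cW(\cY)$ for these two classes. The system is \defn{weakly mixing over $\cY$} when $\cY^\perp\subseteq\cW(\cY)$.
\end{definition}

Both conditions are arithmetical, since the $a_i$ may be taken from a countable dense set. Neither changes if the step functions are replaced by another family of bounded functions with dense span. For the second, this is because $\|E_\cY[g\,T^kh]\|_1\le\|g\|_2\|h\|_2$.

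\begin{remark}
This form of compactness follows Tao \cite{Tao}; see \cite{Ja} for its equivalence with the other standard forms. A function that is almost periodic in the sense of Furstenberg \cite{F81} is compact, with indicator functions as the $a_i$. For bounded $h$, our weak mixing condition is equivalent to the usual one with squared $L^2$ norms. Thus the textbook structure theorem implies the version below, and the reversal applies to it as well.
\end{remark}

\begin{lemma}[$\ACA$]\label{lem:basic}
The classes $\cC(\cY)$ and $\cW(\cY)$ are mutually orthogonal closed subspaces. The class $\cC(\cY)$ contains $\cY$, increases with $\cY$, and contains the product of any two of its bounded elements.
\end{lemma}

\begin{proof}
Linearity, closedness, and monotonicity are immediate. A bounded $f\in\cY$ is compact, with a single constant function $g_1$. Hence $\cY\subseteq\cC(\cY)$.

Let $f,f'$ be bounded and compact. Choose $g_i$ for $f$ with accuracy $\varepsilon$, and then $g'_j$ for $f'$ with accuracy $\varepsilon/(1+\sum_i\|g_i\|_\infty)$. The products $g_ig'_j$ serve for $ff'$ with accuracy $\varepsilon(1+\|f'\|_\infty)$.

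Finally, if $f\in\cC(\cY)$ and $h\in\cW(\cY)$, then for every $k$,
\[
|\ip{f,h}|=|\ip{T^kf,T^kh}|\le\varepsilon\|h\|_2+\sum_i\bigl\|E_\cY[g_i\,T^kh]\bigr\|_1 .
\]
Average over $k$, and then let $\varepsilon\to0$.
\end{proof}

The next result is the classical dichotomy. We give Furstenberg's argument in a form that exhibits generators for $\cC(\cY)$.

\begin{proposition}[$\ACA$]\label{prop:dichotomy}
The space $\cC(\cY)$ is a factor, its code is uniformly arithmetical in $d(\cY)$ and the system, and $\cC(\cY)^\perp=\cW(\cY)$. In particular, the system is weakly mixing over $\cY$ if and only if $\cC(\cY)=\cY$.
\end{proposition}

\begin{proof}
Define a measure $\nu$ on $\Omega^2$ by $\nu(A\times B)=\int E_\cY1_A\cdot E_\cY1_B\,d\mu$ for clopen $A,B$. It is invariant under $T\times T$ and has marginals $\mu$. For bounded $f$, the mean ergodic theorem shows that
\[
H_{f,K}=\frac1K\sum_{k<K}T^kf\otimes T^kf
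\]
converges in $L^2(\nu)$ to the projection $H_f$ of $f\otimes f$ on the invariant functions. For $H\in L^2(\nu)$ and bounded $g$, define $H*g\in L^2$ by $\ip{H*g,u}=\ip{H,u\otimes g}$. Then $\|H*g\|_2\le\|g\|_\infty\|H\|_2$, and
\begin{equation}\label{eq:kernel}
H_{f,K}*g=\frac1K\sum_{k<K}T^kf\cdot E_\cY[g\,T^kf].
\end{equation}
So $H_f*g$ is bounded by $\|f\|_\infty^2\|g\|_\infty$, and $T^j(H_f*g)=H_f*T^jg$. Let $\cS$ be the closure of the algebra generated by the functions $E_\cY s_i$ and $H_{s_i}*s_j$. It is a factor containing $\cY$, and its code is uniformly arithmetical.

For every $j$, the function $T^j(H_f*g)$ is within $\|g\|_\infty\|H_f-H_{f,K}\|_2$ of $H_{f,K}*T^jg$. By \eqref{eq:kernel}, the latter is a combination of $f,\dots,T^{K-1}f$ with coefficients in $\cY$ that are bounded independently of $j$. Hence $H_f*g$ is compact over $\cY$, and $\cS\subseteq\cC(\cY)$ by Lemma~\ref{lem:basic}.

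The bounded functions $h=s_i-E_\cS s_i$ are dense in $\cS^\perp$. For such an $h$ and all step functions $f,g$, we have $\ip{H_f,h\otimes g}=\ip{H_f*g,h}=0$. Letting $f$ and $g$ tend boundedly to $h$ gives $\|H_h\|_2^2=\ip{H_h,h\otimes h}=0$. Therefore
\[
\frac1K\sum_{k<K}\bigl\|E_\cY[g\,T^kh]\bigr\|_2^2=\ip{H_{h,K},g\otimes g}\to0
\]
for every step function $g$, and $h\in\cW(\cY)$. Thus $\cS^\perp\subseteq\cW(\cY)\subseteq\cC(\cY)^\perp\subseteq\cS^\perp$.
\end{proof}

\subsection{Towers}

Set $\cZ_0=\R$ and $\cZ_{\alpha+1}=\cC(\cZ_\alpha)$, and at limits take the closure of the union. The \defn{height} is the least $\alpha$ with $\cZ_{\alpha+1}=\cZ_\alpha$, and $\cD$ is the corresponding factor.

In second-order arithmetic, ordinals are replaced by countable well-orders. Given increasing factors $(\cY_a)_{a\in\Lambda}$ indexed by a linear order, let $\cY_{<a}$ be the closure of $\R\cup\bigcup_{b<a}\cY_b$. Define $\cY_\Lambda$ in the same way, using all $b\in\Lambda$.

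\begin{definition}[Tower]
The family $(\cY_a)_{a\in\Lambda}$ is a \defn{tower} when $\cY_a\subseteq\cC(\cY_{<a})$ for all $a$. It is \defn{full} when equality always holds.
\end{definition}

We consider three statements.
\begin{itemize}
\item[$\FZ$:] Every system has a tower along some well-order $\Lambda$ such that the system is weakly mixing over $\cY_\Lambda$.
\item[$\MD$:] Every system has a least factor over which it is weakly mixing.
\item[$\FT$:] Every system has a full tower along every well-order.
\end{itemize}
The first is the Furstenberg--Zimmer structure theorem. The second asserts the existence of $\cD$ without mentioning ordinals.

\begin{lemma}[$\ACA$]\label{lem:least}
If a system is weakly mixing over $\cY$, then $\cY_\Lambda\subseteq\cY$ for every tower along a well-order $\Lambda$. Hence any system satisfying $\FZ$ satisfies $\MD$.
\end{lemma}

\begin{proof}
If $\cY_{<a}\subseteq\cY$, then $\cY_a\subseteq\cC(\cY)=\cY$. Apply arithmetical transfinite induction.
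\end{proof}

\section{Systems with Prescribed Towers}\label{sec:construction}

In this section we turn a partial order into a system whose tower is described by a combinatorial derivative.

\subsection{Partial Orders}

Let $\prec$ be a strict partial order on $\N$, presented as the union of an increasing sequence of transitive relations $\prec_n$ on $\{0,\dots,n\}$. If $\prec$ is computably enumerable (c.e.), this sequence can be taken computable. We call $w$ a \defn{predecessor} of $v$ when $w\prec v$. A \defn{lower set} is a set containing the predecessors of its elements. For a lower set $U$, define
\[
U^+=\{v : \text{all but finitely many predecessors of $v$ lie in $U$}\}.
\]
This is a lower set containing $U$. Put $V_0=\emptyset$ and $V_{\alpha+1}=V_\alpha^+$, and take unions at limits.

Let $\WF$ be the set of $v$ from which there is no infinite descending chain. Then $\WF^+=\WF$, because a descending chain from $v$ supplies infinitely many predecessors outside $\WF$. On the other hand, if $U^+=U$, then every $v\notin U$ has a predecessor outside $U$, and so $\WF\subseteq U$. Hence the sets $V_\alpha$ increase to $\WF$.

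\subsection{The Construction}

Give $\Ftwo^\N$ the uniform measure. Let $\Gamma_n$ be the set of maps $\gamma\colon\Ftwo^\N\to\Ftwo^\N$ of the form
\begin{equation}\label{eq:group}
(\gamma y)_v=y_v+b_v+\sum_{w\prec_n v}a_{vw}\,y_w\quad(v\le n),
\qquad (\gamma y)_v=y_v\quad(v>n),
\end{equation}
with $b_v,a_{vw}\in\Ftwo$. These maps are triangular, hence invertible and measure preserving. Because $\prec_n$ is transitive, $\Gamma_n$ is a finite group. Let $\Gamma$ be the union of the increasing sequence $\Gamma_0\subseteq\Gamma_1\subseteq\cdots$.

\begin{definition}[Schedule]
A \defn{schedule} is a sequence of sets $A_n\subseteq\{0,\dots,n\}$ such that every $v$ with infinitely many predecessors lies in infinitely many $A_n$. The \defn{eager} schedule has $A_n=\{0,\dots,n\}$. In the \defn{lazy} schedule, $v\in A_n$ exactly when $v$ gains a predecessor in passing from $\prec_{n-1}$ to $\prec_n$, where $\prec_{-1}$ is empty.
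\end{definition}

Fix a schedule. Let $G_n$ be the subgroup of $\Gamma_n$ consisting of the maps that change only coordinates in $A_n$. List the elements of $G_n\times G_n$ without repetition as
\[
\bigl(\ell_n(2j),\ell_n(2j+1)\bigr),\qquad 0\le j<|G_n|^2 .
\]
This defines a map $\ell_n$ from the digit set $D_n=\{0,\dots,2|G_n|^2-1\}$ to $G_n$ that takes every value equally often.

Give $\Delta=\prod_nD_n$ the uniform measure, and let $z\mapsto z+1$ be the odometer, which adds $1$ to digit $0$ and carries. Put $q_n=|D_0|\cdots|D_{n-1}|\ge2^n$. We discard the countable orbit of the zero sequence, so that $z+k$ and $z$ always agree from some digit on. Set
\[
P_n(z)=\ell_0(z_0)\,\ell_1(z_1)\cdots\ell_{n-1}(z_{n-1}),
\qquad c(z',z)=P_n(z')P_n(z)^{-1},
\]
where $z'$ and $z$ agree from digit $n$ on. The value $c(z',z)$ does not depend on the choice of such an $n$, and $c(z'',z')c(z',z)=c(z'',z)$. Define $T$ on $\Omega=\Delta\times\Ftwo^\N$ by $T(z,y)=(z+1,c(z+1,z)y)$. Then $T$ preserves the product measure, and
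\[
T^k(z,y)=(z+k,\;c(z+k,z)\,y)\qquad(k\in\Z).
\]

\begin{proposition}\label{prop:computable}
If $(\prec_n)$ and $(A_n)$ are computable, then $T$ has a computable model $X_\prec$, with a computable identification of the two $L^2$ spaces.
\end{proposition}

\begin{proof}
Outside a clopen set of measure at most $2K/q_n$, adding an integer $k$ with $|k|\le K$ produces no carry or borrow at digit $n$. There $c(z+k,z)$ is determined by the first $n$ digits of $z$, and we can compute it from the first $n$ stages of the order and the schedule.

Let $X_\prec$ be the shift on $\Omega^\Z$, with the distribution of the orbit $(T^kx)_{k\in\Z}$ of a random $x\in\Omega$. By the preceding paragraph, the measure of a clopen set is given to any accuracy by a finite count. Likewise, every step function on $\Omega^\Z$ pulls back to an effective $L^2$ limit of step functions on $\Omega$. The coordinate at time $0$ gives the inverse identification.
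\end{proof}

We identify $T$ with $X_\prec$. The same finite counts define $X_\prec$ in $\ACA$, for any given order. The pointwise statements below about finitely many iterates of $T$ are, up to an explicit error $2K/q_n$, statements about finitely many digits. They therefore present no difficulty for that theory.

\subsection{The Factors}

For a finite set $m\subseteq\N$, let $\chi_m(y)=(-1)^{\sum_{v\in m}y_v}$, and write $\chi_v$ for $\chi_{\{v\}}$. Regard finite sets as vectors over $\Ftwo$. For $\gamma$ as in \eqref{eq:group}, we have $\chi_m\circ\gamma=\pm\chi_{m\cdot\gamma}$, where
\begin{equation}\label{eq:action}
m\cdot\gamma=m+\sum_{v\in m}\ \sum_{w\prec_nv}a_{vw}\{w\}.
\end{equation}
This is a linear right action of $\Gamma$, and it preserves the finite subsets of any lower set. For a step function $a$ of $z$,
\begin{equation}\label{eq:iterate}
T^k(a\chi_m)(z,y)=\pm\,a(z+k)\,\chi_{m\cdot c(z+k,z)}(y),
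\end{equation}
where the sign does not depend on $y$.

For a lower set $U$, let $\cF_U$ be the closed span of the functions $a\chi_m$ with $m\subseteq U$. By \eqref{eq:iterate} it is a factor. Its conditional expectation $E_U$ fixes $a\chi_m$ if $m\subseteq U$ and sends it to $0$ otherwise. In particular, when the system is computable, $E_U$ has the degree of $U$.

\begin{lemma}[$\ACA$]\label{lem:step}
For every schedule and every lower set $U$, we have $\cC(\cF_U)=\cF_{U^+}$.
\end{lemma}

\begin{proof}
Suppose first that $m\subseteq U^+$. The set $B$ of elements outside $U$ that are equal to or below an element of $m$ is finite, and $m\cdot\gamma\subseteq U\cup B$ for all $\gamma\in\Gamma$. By \eqref{eq:iterate}, every $T^k(a\chi_m)$ is a combination of the functions $\chi_{m'}$ with $m'\subseteq B$, with coefficients in $\cF_U$ bounded by $\|a\|_\infty$. Hence $\cF_{U^+}\subseteq\cC(\cF_U)$.

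For the other inclusion, by Lemma~\ref{lem:basic} it suffices to show that $h=a\chi_m$ is weakly mixing over $\cF_U$ whenever $m\not\subseteq U^+$. We test against $g=b\chi_{m'}$, where $b$ is a step function of $z$, and we may assume $|a|,|b|\le1$. By \eqref{eq:iterate}, the norm $\|E_U[g\,T^kh]\|_1$ is at most the measure of the set of $z$ for which
\begin{equation}\label{eq:hit}
\bigl(m\cdot c(z+k,z)\bigr)\setminus U=m'\setminus U .
\end{equation}

Choose $v$ maximal in $m\setminus U^+$. Since $U^+$ is a lower set, $v$ is maximal in $m$. So \eqref{eq:action} gives $v\in m\cdot\gamma$ for every $\gamma\in\Gamma$. Let $d_n$ be the number of $w\notin U$ with $w\prec_nv$. Then $d_n\to\infty$, and $v\in A_n$ for infinitely many $n$. Fix such an $n$.

Let $m_1$ be any finite set containing $v$, and let $\gamma$ range over $G_n$. Hold fixed all parameters of $\gamma$ except the $d_n$ entries $a_{vw}$ with $w\notin U$. By \eqref{eq:action}, the $2^{d_n}$ choices of these entries give distinct sets $(m_1\cdot\gamma)\setminus U$. Thus
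\begin{equation}\label{eq:spread}
\text{$(m_1\cdot\gamma)\setminus U$ takes any given value for at most $2^{-d_n}|G_n|$ elements $\gamma$.}
\end{equation}

Now fix $z$. The integers split into intervals of length $q_{n+1}$, on each of which the digits of $z+k$ beyond $n$ are constant, while the digits $0,\dots,n$ take every value once. On such an interval,
\[
c(z+k,z)=P_n(z+k)\,\ell_n\bigl((z+k)_n\bigr)\,\gamma_0
\]
for a fixed $\gamma_0\in\Gamma$. As the action is linear and preserves the subsets of $U$, condition \eqref{eq:hit} becomes
\[
\Bigl(\bigl(m\cdot P_n(z+k)\bigr)\cdot\ell_n\bigl((z+k)_n\bigr)\Bigr)\setminus U=(m'\cdot\gamma_0^{-1})\setminus U .
\]
Fix the digits of $z+k$ below $n$ and apply \eqref{eq:spread} with $m_1=m\cdot P_n(z+k)$. This shows that \eqref{eq:hit} holds for at most a fraction $2^{-d_n}$ of the interval. At most two intervals meet $\{0,\dots,K-1\}$ without being contained in it. Integrating over $z$, we obtain
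\[
\frac1K\sum_{k<K}\bigl\|E_U[g\,T^kh]\bigr\|_1\le2^{-d_n}+\frac{2q_{n+1}}K .
\]
Let $K\to\infty$, and then let $n\to\infty$ through the stages with $v\in A_n$.
\end{proof}

It remains to find the first level of the tower. This is where the two schedules differ.

\begin{lemma}[$\ACA$]\label{lem:eager}
For the eager schedule, $\cC(\R)=\cF_\emptyset$ and the system is ergodic.
\end{lemma}

\begin{proof}
A function of the first $n$ digits has period $q_n$, so $\cF_\emptyset\subseteq\cC(\R)$.

Let $h=a\chi_m$ with $m\ne\emptyset$, and let $e_n$ be the indicator of the event that $z_n$ is even. On this event $z+q_n$ differs from $z$ only in digit $n$, and
\[
c(z+q_n,z)=P_n(z)\,\ell_n(z_n+1)\,\ell_n(z_n)^{-1}P_n(z)^{-1}.
\]
Given this event and the digits below $n$, the right side is uniformly distributed on $G_n=\Gamma_n$. For $n\ge\max m$, the average of $\chi_m\circ\gamma$ over $\Gamma_n$ is zero, because $\Gamma_n$ contains the map that flips one coordinate in $m$. Hence $\ip{e_nT^{q_n}h,g}=0$ for every step function $g$ on $\Omega$ and all large $n$.

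Let $f\in\cC(\R)$. All iterates of $f$ lie within $\varepsilon$ of bounded combinations of finitely many step functions, so $\ip{e_nT^{q_n}h,T^{q_n}f}\to0$. This inner product equals $\int(1-e_n)hf\,d\mu$, which tends to $\frac12\ip{h,f}$. Thus $f\perp h$ for all such $h$, and $f\in\cF_\emptyset$.

An invariant function lies in $\cC(\R)$, hence in $\cF_\emptyset$. It is then constant, because the average of $q_n$ consecutive iterates of a function of the first $n$ digits is constant.
\end{proof}

\begin{lemma}\label{lem:lazy}
For the lazy schedule, $\cC(\R)=\cF_{V_1}$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:step}, $\cC(\R)\subseteq\cC(\cF_\emptyset)=\cF_{V_1}$. As before, $\cF_\emptyset\subseteq\cC(\R)$. Since $\cC(\R)$ is a factor, it now suffices to show that $\chi_v$ is periodic for each $v\in V_1$.

The lower set $L=\{w:w\preceq v\}$ is finite, so there is an $n$ such that $L\cap A_j=\emptyset$ for all $j\ge n$. The restriction $u(z,y)$ of $P_j(z)^{-1}y$ to $L$ is therefore the same for all $j\ge n$. For large $j$,
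\[
P_j(z+1)^{-1}c(z+1,z)\,y=P_j(z)^{-1}y ,
\]
and so $u$ is invariant. Since $L$ is a lower set, $y_v$ is a function of $u$ and the first $n$ digits of $z$. Hence $T^{q_n}\chi_v=\chi_v$.
\end{proof}

Together, these lemmas determine the tower.

\begin{theorem}\label{thm:tower}
For the eager schedule, $X_\prec$ is ergodic and $\cZ_{1+\alpha}=\cF_{V_\alpha}$ for all $\alpha$. For the lazy schedule, $\cZ_\alpha=\cF_{V_\alpha}$ for all $\alpha\ge1$. In both cases $\cD=\cF_{\WF}$.
\end{theorem}

\begin{proof}
Use induction on $\alpha$. Lemmas~\ref{lem:eager} and~\ref{lem:lazy} give the first level, and Lemma~\ref{lem:step} gives the successor step. At a limit $\lambda$, the factor $\cF_{V_\lambda}$ is the closure of $\bigcup_{\alpha<\lambda}\cF_{V_\alpha}$, because each character involves only finitely many coordinates.
\end{proof}

\section{Noncomputable Distal Factors}\label{sec:distal}

Given a sequence $(R_e)$ of subtrees of $\N^{<\N}$, identify $\N\times\N^{<\N}$ with $\N$ and order it by
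\begin{equation}\label{eq:forest}
(e,\tau)\prec(e,\sigma)\iff\tau\in R_e\text{ and $\tau$ properly extends $\sigma$},
\end{equation}
with no other relations. Write $r_e$ for the pair consisting of $e$ and the empty string. Then $r_e\in\WF$ if and only if $R_e$ has no infinite path.

The \defn{universal order} is obtained by taking $R_e$ to be the set of initial segments of the strings in the $e$th c.e.\ subset of $\N^{<\N}$. This order is c.e. A node is linked to its ancestors only at or after the stage at which the computation enumerating it halts.

\begin{theorem}\label{thm:O}
There is a computable ergodic system of height $\CK$ for which $E_\cD$ has the degree of $\KO$.
\end{theorem}

\begin{proof}
Take the universal order with the eager schedule. By Proposition~\ref{prop:computable} and Theorem~\ref{thm:tower}, the system is computable and ergodic, and $E_\cD$ has the degree of $\WF$. This set is $\Pi^1_1$. It is complete because it tells us which computable trees are well founded.

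For computable $\alpha$, the set $V_\alpha$ is hyperarithmetical, so $V_\alpha\ne\WF$. If $v\in\WF$, then the order below $v$ is c.e.\ and well founded, so $v$ has a computable ordinal rank $\beta$. By induction on rank, $v\in V_{\beta+1}$. Hence the sets $V_\alpha$ stabilize exactly at $\CK$, and so does the tower.
\end{proof}

\section{The Structure Theorem Requires $\Pi^1_1$ Comprehension}\label{sec:reversal}

Theorem~\ref{thm:tower} was proved by induction through the ordinals, which $\ACA$ cannot carry out. For the reversal we use only its successor step, together with the minimality of $\cD$.

\begin{lemma}[$\ACA$]\label{lem:decode}
Let $\prec$ be a strict partial order on $\N$, and take the eager schedule. Suppose that $\cY$ is the least factor over which $X_\prec$ is weakly mixing. Then $\chi_v\in\cY$ if and only if there is no infinite descending chain from $v$.
\end{lemma}

\begin{proof}
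Let $v=v_0\succ v_1\succ\cdots$ be a descending chain. Form the lower set
\[
L=\{w : \text{there is no $i$ with } v_i\preceq w\}.
\]
If $v_i\preceq w$, then all $v_j$ with $j>i$ are predecessors of $w$ outside $L$. Hence $L^+=L$. By Lemma~\ref{lem:step} and Proposition~\ref{prop:dichotomy}, the system is weakly mixing over $\cF_L$, and so $\cY\subseteq\cF_L$. Since $\chi_v\perp\cF_L$, we have $\chi_v\notin\cY$.

For the converse, form $U=\{v:\chi_v\in\cY\}$ by arithmetical comprehension. We have $\cC(\cY)=\cY$, so Lemma~\ref{lem:eager} gives $\cF_\emptyset=\cC(\R)\subseteq\cY$. Suppose that the set $Q$ of predecessors of $v$ is contained in $U$. Then $\cF_Q\subseteq\cY$, because $\cY$ is closed under bounded products. Since $v\in Q^+$, Lemma~\ref{lem:step} gives
\[
\chi_v\in\cC(\cF_Q)\subseteq\cC(\cY)=\cY .
\]
Thus every $v\notin U$ has a predecessor outside $U$. Repeatedly choosing the numerically least one produces a descending chain from $v$.
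\end{proof}

Our central result follows.

\begin{theorem}\label{thm:reversal}
Over $\ACA$, each of $\FZ$ and $\MD$, restricted to ergodic systems, implies $\Pi^1_1$ comprehension.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:least}, we may assume $\MD$ for ergodic systems. Given a sequence of trees $(R_e)$, form the order \eqref{eq:forest} and take the eager schedule. The system is ergodic by Lemma~\ref{lem:eager}, so it has a least factor $\cY$ over which it is weakly mixing. By Lemma~\ref{lem:decode}, the set $\{e:\chi_{r_e}\notin\cY\}$ consists of the indices of the trees with an infinite path. This set exists by arithmetical comprehension, and (F2) applies.
\end{proof}

In particular, the structure theorem is not provable in $\ATR$. That theory is already needed to run the tower along a well-order given in advance.

\begin{proposition}\label{prop:atr}
Over $\ACA$, the restriction of $\FT$ to ergodic systems implies $\ATR$.
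\end{proposition}

\begin{proof}
Let $\Lambda$ and $\Lambda'$ be nonempty well-orders. Identify $\Lambda'\times\N$ with $\N$, and put $(b,i)\prec(b',j)$ when $b<b'$. If $I$ is a proper initial segment of $\Lambda'$, then $(I\times\N)^+=I'\times\N$, where $I'$ is obtained by adding to $I$ the least element outside it.

Take the eager schedule and a full tower along $1+\Lambda$. Its first term is $\cF_\emptyset$. For $a\in\Lambda$, let $I_a=\{b\in\Lambda':\chi_{(b,0)}\in\cY_a\}$. By Lemma~\ref{lem:step} and arithmetical transfinite induction, $\cY_a=\cF_{I_a\times\N}$, and $I_a$ is obtained from $\bigcup_{a'<a}I_{a'}$ by adding the least element outside it, if there is one.

Send $a$ to the added element. This is an isomorphism either from $\Lambda$ onto an initial segment of $\Lambda'$, or from an initial segment of $\Lambda$ onto $\Lambda'$. Now apply (F3).
\end{proof}

\section{Noncomputable Levels of the Tower}\label{sec:levels}

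We next determine the complexity of the individual levels. For a nonempty well-founded tree $R$, ordered as in \eqref{eq:forest}, let $|R|$ be the least $\alpha$ such that its root lies in $V_\alpha$. Put $|\emptyset|=0$. This is Westrick's limsup rank, and it is never a limit ordinal. Write $R^k=\{\sigma:k^\frown\sigma\in R\}$. For nonempty $R$, counting the nodes outside $V_\beta$ gives
\begin{equation}\label{eq:limsup}
|R|\le\beta+1\iff
\begin{cases}
|R^k|\le\beta+1&\text{for all $k$, and}\\
|R^k|\le\beta&\text{for all but finitely many $k$.}
\end{cases}
\end{equation}

The following lemma is essentially from \cite{We}; we give a proof for completeness. Ordinals in it are given by notations below a fixed notation.

\begin{lemma}\label{lem:trees}
Given a finite nonempty list of pairs $(\alpha_i,\varphi_i)$, where $\varphi_i$ is a $\Sigma^0_{2\alpha_i}$ sentence, let $\gamma=\max_i\alpha_i$. We can compute an index for a computable well-founded tree $R$ such that
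\begin{itemize}
\item[(a)] $|R|\le\gamma+1$;
\item[(b)] $|R|\le\alpha_i$ whenever $\varphi_i$ is true; and
\item[(c)] $|R|=\gamma+1$ if every $\varphi_i$ is false.
\end{itemize}
\end{lemma}

\begin{proof}
We use effective transfinite recursion on $\gamma$. By taking disjunctions, we may assume that the $\alpha_i$ are distinct. If a sentence of level $0$ is true, return the empty tree. Otherwise, return the one-node tree if $\gamma=0$, and discard any pair of level $0$ if $\gamma>0$. We put the remaining sentences in normal form.

If $\alpha_i$ is a limit, write $\varphi_i$ as $\exists n\,\psi_{i,n}$, where $\psi_{i,n}$ is $\Sigma^0_{2\alpha_{i,n}}$ and the ordinals $\alpha_{i,n}<\alpha_i$ increase to $\alpha_i$.

List the successor levels as $\beta_1+1<\dots<\beta_s+1$, with sentences $\varphi'_1,\dots,\varphi'_s$. For each $j$ we can find a $\Pi^0_{2\beta_j}$ set $Q_j$ that is finite if and only if $\varphi'_j$ is true. For $\beta_j=0$, this is the usual normal form for $\Sigma^0_2$ sentences. For $\beta_j>0$, it is the relativized $\Sigma^0_3$-completeness of cofiniteness for c.e.\ sets \cite{Ro}.

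If $s>0$, enumerate without repetition all tuples $t_1>\dots>t_s$ of natural numbers. Call a tuple \emph{$j$-good} when $t_j\in Q_j$ and, for each $l<j$, the entry $t_l$ is the least element of $Q_l$ above $t_{l+1}$. Since $2\beta_l+2\le2\beta_j$, this is a $\Pi^0_{2\beta_j}$ condition. Let $\theta_{j,k}$ say that the $k$th tuple is not $j$-good.

If $Q_j$ is finite, then only finitely many tuples are $j$-good, because $t_j$ bounds the later entries and determines the earlier ones. If all the $Q_j$ are infinite, then each $t_s\in Q_s$ extends to a tuple that is $j$-good for every $j$. So $\varphi'_j$ implies $\theta_{j,k}$ for almost all $k$. If every $\varphi'_j$ is false, then for infinitely many $k$ every $\theta_{j,k}$ is false.

Let $R$ be the nonempty tree whose subtree $R^k$ is obtained recursively from the list consisting of
\begin{itemize}
\item the pairs $(\alpha_i,\varphi_i)$ with $\alpha_i<\gamma$;
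\item the pairs $(\alpha_{i,n},\psi_{i,n})$ with $\alpha_i$ a limit and $n\le k$; and
\item the pairs $(\beta_j,\theta_{j,k})$ with $1\le j\le s$.
\end{itemize}
The largest level $\gamma_k$ in this list is less than $\gamma$. It is the predecessor of $\gamma$ if $\gamma$ is a successor, and it tends to $\gamma$ if $\gamma$ is a limit. Hence $|R^k|\le\gamma$ for all $k$, and \eqref{eq:limsup} gives (a).

Suppose that $\varphi_i$ is true. Then $|R^k|\le\alpha_i$ for all $k$, by the first group of pairs if $\alpha_i<\gamma$, and by the preceding paragraph if $\alpha_i=\gamma$. By the second or third group, there is a $\beta<\alpha_i$ such that $|R^k|\le\beta$ for almost all $k$. If $\alpha_i$ is a successor, \eqref{eq:limsup} gives (b). If it is a limit, the finitely many exceptional ranks are also less than $\alpha_i$, and (b) again follows.

Finally, suppose that every $\varphi_i$ is false. Then $|R^k|=\gamma_k+1$ for infinitely many $k$. So for each $\beta<\gamma$, infinitely many $k$ have $|R^k|>\beta$. By \eqref{eq:limsup}, we have $|R|>\gamma$, which gives (c).
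\end{proof}

\begin{theorem}\label{thm:levels}
There is a computable system for which $E_{\cZ_\alpha}$ has the degree of $J_{2\alpha}$ for every computable $\alpha\ge1$. For the ergodic system of Theorem~\ref{thm:O}, the same holds for every infinite computable $\alpha$, and $E_{\cZ_{n+1}}$ has the degree of $\emptyset^{(2n)}$ for finite $n$.
\end{theorem}

\begin{proof}
Take the universal order, and let $\alpha\ge1$ be computable. Apply Lemma~\ref{lem:trees} to the single pair $(\alpha,\,x\in J_{2\alpha})$. We obtain, computably in $x$, an index $e$ such that $x\in J_{2\alpha}$ if and only if $r_e\in V_\alpha$. So $V_\alpha$ computes $J_{2\alpha}$.

With the lazy schedule, $E_{\cZ_\alpha}$ has the degree of $V_\alpha$ by Theorem~\ref{thm:tower}. By Proposition~\ref{prop:upper} below, $J_{2\alpha}$ computes it. Hence $V_\alpha\equiv_{\mathrm T}J_{2\alpha}$, which proves the first claim. With the eager schedule, $E_{\cZ_{1+\alpha}}$ has the degree of $V_\alpha$, and $1+\alpha=\alpha$ for infinite $\alpha$.
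\end{proof}

\section{Positive Results}\label{sec:positive}

We now show that none of the lower bounds for general systems can be raised.

\subsection{Computing the Tower}

\begin{proposition}[cf.\ \cite{Av}]\label{prop:upper}
For every computable system and every computable $\alpha$, the set $J_{2\alpha}$ computes $E_{\cZ_\alpha}$. Moreover, $\KO$ computes $E_\cD$.
\end{proposition}

\begin{proof}
One jump suffices to compute the limit of a computable Cauchy sequence. One jump also suffices to compute the projection on the closed span of a computable sequence. Indeed, the distance from a step function to the span is upper semicomputable, and once it is known we can search for an almost nearest point. Both facts are uniform and relativize.

Suppose that an oracle computes $E_\cY$. Then it computes the measure $\nu$ in the proof of Proposition~\ref{prop:dichotomy}. Its jump computes the generators of $\cC(\cY)$, which have known bounds, and hence also their products. Its double jump therefore computes $E_{\cC(\cY)}$. This gives the successor step of an effective transfinite recursion.

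At a limit $\lambda$, the oracle $\emptyset^{(\lambda)}$ computes a sequence spanning $\cZ_\lambda$. So $\emptyset^{(\lambda+1)}=J_{2\lambda}$ computes $E_{\cZ_\lambda}$.

Finally, $p\in d(\cD)$ if and only if $p\in d(\cY)$ for every factor $\cY$ with $\cC(\cY)=\cY$. This condition is $\Pi^1_1$, so $\KO$ computes $d(\cD)$.
\end{proof}

\subsection{Proving the Structure Theorem}

\begin{proposition}[cf.\ \cite{Av,AT}]\label{prop:forward}
$\ATR$ proves $\FT$, and $\PCA$ proves $\FZ$.
\end{proposition}

\begin{proof}
The map $d(\cY)\mapsto d(\cC(\cY))$ is arithmetical by Proposition~\ref{prop:dichotomy}. Arithmetical transfinite recursion therefore produces a full tower along any well-order.

For the second claim we use a pseudohierarchy. Fix a system. Call a full tower along a linear order \emph{regular} when, for each $p$, the set $\{a:p\in d(\cY_a)\}$ is empty or has a least element. Being a linear order that carries a regular full tower is a $\Sigma^1_1$ property, and every well-order has it. By (F4), some ill-founded linear order $\Lambda$ has it too. Fix a regular full tower along $\Lambda$.

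By $\Pi^1_1$ comprehension, the largest well-ordered initial segment $I$ of $\Lambda$ exists. Its complement is nonempty and has no least element. Let $\cY=\cY_I$. For every $a\notin I$ we have $\cY\subseteq\cY_{<a}$, and hence $\cC(\cY)\subseteq\cY_a$.

Let $p\in d(\cC(\cY))$. Then $p\in d(\cY_a)$ for all $a\notin I$. By regularity there is a least $a$ with $p\in d(\cY_a)$, and it must lie in $I$. Thus $p\in d(\cY)$. It follows that $\cC(\cY)=\cY$, so the system is weakly mixing over $\cY$, and $(\cY_a)_{a\in I}$ is the required tower.
\end{proof}

Combining this with Lemma~\ref{lem:least}, Theorem~\ref{thm:reversal}, and Proposition~\ref{prop:atr}, we obtain the exact strength of all three statements.

\begin{theorem}\label{thm:equivalence}
Over $\ACA$, the following are equivalent:
\begin{enumerate}
\item $\Pi^1_1$ comprehension;
\item the Furstenberg--Zimmer structure theorem $\FZ$;
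\item the existence $\MD$ of the maximal distal factor;
\item $\FZ$ for ergodic systems;
\item $\MD$ for ergodic systems.
\end{enumerate}
Over $\ACA$, the statement $\FT$ and its restriction to ergodic systems are both equivalent to $\ATR$. \qed
\end{theorem}

\end{document}
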